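\documentclass[12pt]{amsart}
\usepackage[scale=.80]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Boundary classification of stochastic heat equations]{On the boundary classification of stochastic heat equations with frequency-dependent selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic heat equation, selection, stable noise, exit boundary, entrance boundary, regular boundary, compact support}
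\subjclass[2020]{60H15, 60J68, 60G52, 92D25}

\begin{document}
\begin{abstract}
We classify the null state as a boundary point for the nonnegative solutions to $\partial_tu=\frac12\Delta u+\sigma u^\alpha+u^\gamma\dot L$ on $\R^d$. Here $\alpha,\gamma\in(0,1)$ and $\dot L$ is a space-time white noise, Gaussian or spectrally positive stable, of index $1+\beta<1+2/d$. The critical exponent is $\alpha_c=1-2(1+\beta)(1-\gamma)/(2-d\beta)$, that is $4\gamma-3$ for Gaussian noise. Above $\alpha_c$ the boundary is an exit: the null solution is unique, supports remain compact and small populations die out. Below $\alpha_c$ it is an entrance: a positive solution starts from zero, and any nonzero population invades the whole space at once and never dies. At $\alpha_c$ the type depends on $\sigma$, and we exhibit a regular regime. No duality, branching property or comparison principle is used. The case $\sigma=0$ settles two conjectures of Hughes on the support of solutions driven by stable noise.
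\end{abstract}
\maketitle

\section{Introduction}
An advantageous allele which is rare may be lost by chance before selection has had time to act. Foucart and Zhou \cite{FZ} studied this competition for $\Lambda$-Wright--Fisher processes with frequency-dependent selection. Suppose that $\Lambda$ has a density of order $z^{-\beta}$ at $0$ and that selection increases a small frequency $Y$ at rate $\sigma Y^\alpha$. Near $0$, the frequency then resembles a solution to $\dd Y=\sigma Y^\alpha\dd t+Y^{1/(1+\beta)}\dd L$, with $L$ stable of index $1+\beta$. It is shown in \cite{FZ} that the boundary is an exit if $\alpha+\beta>1$ and an entrance if $\alpha+\beta<1$. When $\alpha+\beta=1$ it is successively exit, regular and entrance as $\sigma$ grows. For related one-dimensional models, see Li, Yang and Zhou \cite{LYZ} and Foucart and Rebotier \cite{FR}.

We address the same question for a population spread over $\R^d$. The density of the rare allele is modeled by a nonnegative solution to
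\begin{equation}\label{spde}
\partial_tu=\tfrac12\Delta u+f(u)+a(u)\dot L .
\end{equation}
Besides migration, two forces are at work.
\begin{itemize}
\item Resampling is driven by a space-time white noise such that $\log\E[e^{-\lambda L(E)}]=|E|\lambda^{1+\beta}$, with $\beta\in(0,1]$. The noise is Gaussian if $\beta=1$ and has only positive jumps otherwise. We impose the usual condition $d\beta<2$ for function-valued solutions, see Mytnik \cite{My}.
\item Selection is described by the function $f$, which is not Lipschitz at $0$.
\end{itemize}
The functions $f$ and $a$ are continuous and nonnegative, $f$ has at most linear growth, and for some $\alpha,\gamma\in(0,1)$ and $\sigma>0$,
\begin{equation}\label{hyp}
f(r)\underset{r\to0}{\sim}\sigma r^\alpha,\qquad a(r)\underset{r\to0}{\sim}r^\gamma,\qquad a(r)\le r^\gamma\ \text{ for all }r\ge0 .
\end{equation}
For $a(r)=r^{1/(1+\beta)}$ the neutral equation is that of super-Brownian motion, which describes rare alleles in spatial $\Lambda$-Fleming--Viot models, see Chetwynd-Diggle and Etheridge \cite{CE}. For other values of $\gamma$ there is no branching property.

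The boundary point is now the null function. We call it \emph{accessible} if some solution with nonzero initial state reaches it with positive probability, and \emph{absorbing} if the only solution started from it is null. In Feller's terminology, the boundary is an \emph{exit} if it is accessible and absorbing, an \emph{entrance} if it is neither, and \emph{regular} if it is accessible and not absorbing. Our main results, Theorems \ref{main} and \ref{regular}, show that its type is governed by
\[
\alpha_c:=1-\frac{2(1+\beta)(1-\gamma)}{2-d\beta}.
\]
They are summarized in Table \ref{tab}.

\begin{table}[htpb]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Selection & Boundary & Solutions from compactly supported data\\
\hline
$\alpha>\alpha_c$, or $\alpha=\alpha_c$ and $\sigma<\sigma_0$ & exit & all keep a compact support\\
\hline
$\alpha=\alpha_c$ and $\sigma_1<\sigma<\sigma_*$ & regular & not unique in law if the mass is small\\
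\hline
$\alpha<\alpha_c$, or $\alpha=\alpha_c$ and $\sigma>\sigma_2$ & entrance & all invade $\R^d$ immediately\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{Nature of the boundary $0$.}\label{tab}
\end{center}
\end{table}

The first and last rows hold for all parameters, with $0<\sigma_0\le\sigma_2<\infty$. The middle row is obtained for $a(r)=r^\gamma$ with $\gamma\ge1/(1+\beta)$, and we prove that it is not empty when $\alpha_c$ is small and positive. Setting formally $d=0$ and $\gamma=1/(1+\beta)$ gives back the line $\alpha+\beta=1$ of \cite{FZ}. For Gaussian noise on $\R$ one finds
\[
\alpha_c=4\gamma-3,
\]
whereas Feller's test gives $2\gamma-1$ for the corresponding diffusion. Space therefore works in favor of genetic drift.

Without noise, every $\alpha<1$ produces a positive solution out of zero, see Aguirre and Escobedo \cite{AE}. Without selection and with Gaussian noise, compactness of the support was proved by Iscoe \cite{Is} for $\gamma=1/2$, and by Mueller and Perkins \cite{MP} and Krylov \cite{Kr} for $\gamma<1$. Han, Kim and Yi \cite{HKY} recently showed that unbounded supports can become compact instantaneously. For stable noise, Hughes \cite{Hu} proved compactness when $\gamma\ge1/(1+\beta)$, and when $d=1$ and $\gamma>1-\beta$. He conjectured that it holds for all $\gamma\in(0,1)$, and that a finite initial measure with unbounded support gives compact supports at positive times. Both conjectures are proved in Corollary \ref{hughes}.

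Non-Lipschitz selection has been studied for Gaussian noise with $\gamma=1/2$. Mueller, Mytnik and Ryzhik \cite{MMR} treated the Wright--Fisher equation with $\alpha\ge1/2$ by a Girsanov transform. Uniqueness in law for rougher drifts is due to Barnes, Mytnik and Sun \cite{BMS} and to Koskela and Tough \cite{KT}. Mytnik and Weinberger \cite{MW1,MW2} obtained uniqueness and compactness of the support for super-Brownian motion with irregular drift. In these works $\alpha_c=-1$, so that no transition occurs. We have not found the exponent $\alpha_c$, or the entrance and regular regimes of \eqref{spde}, in the literature.

The classification in \cite{FZ} rests on a moment duality, and no such tool is available for \eqref{spde} in general. We work instead with the martingale problem, so that the estimates apply to every weak solution. For weak selection we build Lyapunov functionals which inspect the solution at all places and all scales. They borrow the idea of exponential test functions from \cite{Is}, and they are combined with an iteration over shrinking cylinders in the manner of De Giorgi, see also \cite{Kr}. For strong selection we bound the noise felt along a backward heat kernel, uniformly in the drift. As in \cite{FZ}, the solution leaving the boundary is obtained by letting a mutation rate tend to $0$.

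The article is organized as follows. Section \ref{background} sets up the martingale problem and provides existence of solutions. Section \ref{theory} contains the estimates at the boundary, which only require one-sided bounds on the coefficients. In Section \ref{explicit} we deduce the classification and discuss explicit cases.

\medskip
\noindent\textbf{Notation.} We set
\[
p:=\gamma(1+\beta),\qquad\nu:=1+\beta-p>0,\qquad\kappa:=\frac{1-d\beta/2}{\nu},\qquad\text{so that }\ \alpha_c=1-\frac1\kappa .
\]
The semigroup of $\frac12\Delta$ is $(P_t)$ and its kernel is $k_t$. Note that $k_t^{1+\beta}\le t^{-d\beta/2}k_t$. Let $\phi(x):=\exp(-\sqrt{1+|x|^2})$, which satisfies $\Delta\phi\le\phi$. The set $\mathcal M$ of measures $\mu$ with $\la\mu,\phi^c\ra<\infty$ for all $c>0$ carries the vague topology. We write $|\mu|$ for the total mass, and we identify a measure with its density when it has one. Open balls are denoted by $B(x,r)$. The constants $c,C$ may change from line to line.

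\section{Background on the martingale problem}\label{background}
\subsection{Processes with given characteristics}
\begin{definition}
Let $X$ be an adapted c\`adl\`ag process in $\mathcal M$ with $X_0=\mu$, and let $u\ge0$, $g$ and $h\ge0$ be predictable fields. We say that $X$ has characteristics $(g,h)$ if the following holds. Almost surely, $X_t=u_t(x)\dd x$ for a.e.\ $t$, and $\sup_{t\le T}\la X_t,\phi^c\ra+\int_0^T\la|g_t|+h_t,\phi^c\ra\dd t<\infty$ for all $c,T>0$. For every nonnegative $\varphi\in C_c^\infty(\R^d)$,
\[
e^{-\la X_t,\varphi\ra}-\int_0^te^{-\la X_s,\varphi\ra}\big(\la h_s,\varphi^{1+\beta}\ra-\la X_s,\tfrac12\Delta\varphi\ra-\la g_s,\varphi\ra\big)\dd s
\]
is a local martingale. A solution to \eqref{spde} is a process with characteristics $(f(u),a(u)^{1+\beta})$.
\end{definition}

Weak solutions defined through stochastic integrals have this property by It\^o's formula. Conversely, the martingale problem determines the semimartingale characteristics of the vectors $(\la X,\varphi_i\ra)_i$, and the noise can be recovered on an enlarged space, see \cite{My}. We say that a process $U$ has \emph{drift at most} $b_t$ if $U_t-\int_0^tb_s\dd s$ is a local supermartingale. The following standard facts will be used.

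\emph{It\^o's formula.} For a smooth functional $F$ of the measure, $F(X_t)$ has drift
\begin{equation}\label{ito}
\la X_t,\tfrac12\Delta F'\ra+\la g_t,F'\ra+\la h_t,\G F\ra .
\end{equation}
Here, with $F_w(\lambda):=F(X_t+\lambda\delta_w)$, we have set $F'(w)=F_w'(0)$. Moreover $\G F(w)=F_w''(0)$ if $\beta=1$, and otherwise
\[
\G F(w)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\int_0^\infty\big(F_w(\lambda)-F_w(0)-\lambda F_w'(0)\big)\lambda^{-2-\beta}\dd\lambda .
\]
By truncation, test functions may depend on time and need only decay exponentially, together with their derivatives.

\emph{Linear functionals.} For such a test function $\varphi\ge0$, the local martingale part $N$ of $\la X_t,\varphi_t\ra$ is a stable process without negative jumps, run with the clock $\Theta_t=\int_0^t\la h_s,\varphi_s^{1+\beta}\ra\dd s$. For any stopping time $T$ and $0<q<1+\beta$,
\begin{equation}\label{weak}
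\PP\big(\sup_{t\le T}|N_t|\ge m\big)\le Cm^{-1-\beta}\,\E[\Theta_T],\qquad\E\big[\sup_{t\le T}|N_t|^q\big]\le C_q\,\E[\Theta_T]^{q/(1+\beta)} .
\end{equation}
For the first bound, estimate the compensated jumps smaller than $m$ in $L^2$ and the others in $L^1$, or use Doob's inequality if $\beta=1$. The second follows by integration. The constants are locally bounded in $(\beta,q)$. If $g\le C(1+u)$, localization and Gronwall's lemma show that $\E\la X_t,\phi^c\ra$ is locally bounded in $t$.

\emph{Restarting.} Given the past at a bounded stopping time $T$, the process $X_{T+\cdot}$ has the shifted characteristics. All our estimates may thus be applied conditionally.

\emph{Scaling.} For $A,\tau>0$ and $x\in\R^d$, the field $y_t(w)=A\tau^{-\kappa}u_{\tau t}(x+\sqrt\tau w)$ has characteristics $\tilde g=A\tau^{1-\kappa}g$ and $\tilde h=A^{1+\beta}\tau^{-\kappa p}h$. In particular
\begin{equation}\label{scaling}
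g=\sigma u^\alpha\ \text{ becomes }\ \tilde g=\sigma A^{1-\alpha}\tau^{\kappa(\alpha-\alpha_c)}y^\alpha,\qquad h=u^p\ \text{ becomes }\ \tilde h=A^\nu y^p .
\end{equation}

\begin{lemma}\label{mild}
Let $T$ be a bounded stopping time and $\bar u^s_t:=P_{t-s}X_s+\int_s^tP_{t-r}g_r\dd r$.
\begin{itemize}
\item[i)] If $0<q<1+\beta$, then for a.e.\ $t$, every $s<t$ and a.e.\ $x$,
\[
\E\big[|u_t(x)-\bar u_t^s(x)|^q;\,t\le T\big]\le C_q\Big(\E\int_s^t\one_{\{r\le T\}}\la h_r,k_{t-r}(x-\cdot)^{1+\beta}\ra\dd r\Big)^{q/(1+\beta)} .
\]
\item[ii)] Let $\epsilon\le1$ and let $s(t)\in[(t-\epsilon)^+,t)$ be deterministic and measurable. Then
\[
\E\int_0^T\la|u_t-P_{t-s(t)}X_{s(t)}|,\phi^c\ra\dd t\le C\epsilon^{\kappa\nu/2},
\]
where $C$ depends on the process only through bounds on $T$ and on $\E\int_0^T\la|g_t|+h_t,\phi^c\ra\dd t$.
\item[iii)] For a.e.\ $(t,x)$, almost surely $P_\epsilon X_{t-\epsilon}(x)\to u_t(x)$ along $\epsilon=2^{-n}$.
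\end{itemize}
\end{lemma}
\begin{proof}
By localization we may assume that $\int_0^T\la|g_t|+h_t,\phi\ra\dd t$ is bounded. The variable $P_\epsilon(u_t-\bar u^s_t)(x)$ is the increment of $N$ over $[s,t]$ for the test function $k_{t+\epsilon-r}(x-\cdot)$. Apply \eqref{weak}, use Jensen's inequality $k_{r+\epsilon}^{1+\beta}\le P_\epsilon(k_r^{1+\beta})$, and let $\epsilon\to0$. Lebesgue's differentiation theorem and Fatou's lemma give i). Integrating i) with $q=1$ gives ii), since $\int_0^\epsilon r^{-d\beta/2}\dd r=C\epsilon^{\kappa\nu}$. Summing ii) over $\epsilon=2^{-n}$ gives iii).
\end{proof}

\subsection{Existence and stability}
Existence without drift is proved in \cite{My} for finite initial measures. We need the following variant. Fix $1\le p'<q<1+\beta$ and $K>0$. A pair $(\mathsf f,\mathsf h)$ of nonnegative continuous functions is \emph{admissible} if $\mathsf h(0)=0$, $\mathsf f(r)\le K(1+r)$ and $\mathsf h(r)\le K(1+r^{p'})$.

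\begin{lemma}\label{exist}
Let $\mu\in\mathcal M$ and let $(\mathsf f_n,\mathsf h_n)$ be admissible pairs converging locally uniformly to $(\mathsf f,\mathsf h)$. There exist processes $X^n$ and $X$ started from $\mu$, with characteristics $(\mathsf f_n(u^n),\mathsf h_n(u^n))$ and $(\mathsf f(u),\mathsf h(u))$, such that along a subsequence and on a suitable probability space, almost surely, $u^n\to u$ a.e.\ and $X^n_t\to X_t$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Write $\mathbb L^q$ for the spaces $L^q(\Omega\times[0,T]\times\R^d,\dd\PP\,\dd t\,\phi^c\dd x)$, with $c$ and $T$ arbitrary.

\emph{Step 1.} Consider processes $X^n$ started from $\mu$, with $u^n\in\mathbb L^q$ and characteristics such that
\begin{equation}\label{growth}
\E|g^n_t(x)|^q+\E h^n_t(x)\le C\big(1+\E u^n_t(x)^q\big).
\end{equation}
By Lemma \ref{mild}-i) and Minkowski's inequality, $m_n(t):=\E\la(u^n_t)^q,\phi^c\ra$ satisfies, for a.e.\ $t\le T$,
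\[
m_n(t)\le Ct^{-d(q-1)/2}+C\int_0^t(t-s)^{-d\beta/2}(1+m_n(s))\dd s .
\]
Both singularities are integrable. Integrating against $e^{-\lambda t}$ with $\lambda$ large shows that $(u^n)$ is bounded in $\mathbb L^q$. Hence Lemma \ref{mild}-ii) holds uniformly in $n$. Suppose moreover that
\begin{equation}\label{consist}
g^n-\mathsf f(u^n)\to0\quad\text{and}\quad h^n-\mathsf h(u^n)\to0\qquad\text{in }\mathbb L^1 .
\end{equation}
Then $u^n,g^n,h^n$ are uniformly integrable. By \eqref{weak}, $\E\sup_{t\le T}\la X^n_t,\phi^c\ra$ is bounded and Aldous's criterion holds for each $\la X^n,\varphi\ra$. So $(X^n)$ is tight, and we may assume that it converges almost surely to some $X$. For fixed $\epsilon$, the fields $P_\epsilon X^n_{t-\epsilon}$ converge in $\mathbb L^1$. By Lemma \ref{mild}-ii), $(u^n)$ is therefore a Cauchy sequence in $\mathbb L^1$, and its limit $u$ is the density of $X$. Then $(g^n,h^n)\to(\mathsf f(u),\mathsf h(u))$ in $\mathbb L^1$, and the martingale problem passes to the limit.

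\emph{Step 2.} We construct a process for one admissible pair $(\mathsf f,\mathsf h)$. For $t\in(j2^{-n},(j+1)2^{-n}]$ put $v^n_t=P_{t-j2^{-n}}X^n_{j2^{-n}}$. On this interval let $X^n$ evolve as a super-Brownian motion with immigration rate $g^n=n\wedge\mathsf f(v^n)$ and branching mechanism $c^n_t(x)\lambda^{1+\beta}$, where $c^n=n\wedge(\mathsf h(v^n)/v^n)$ and $0/0=0$. We refer to \cite{Li} for superprocesses with bounded measurable coefficients. By \eqref{weak} and $d\beta<2$, the field $P_\epsilon X^n_t$ is bounded in $\mathbb L^q$ as $\epsilon\to0$. Thus $X^n$ has a density $u^n\in\mathbb L^q$, and $h^n=c^nu^n$.

The conditional mean of $u^n_t$ given the past at time $j2^{-n}$ lies between $v^n_t$ and $v^n_t+n2^{-n}$. This gives \eqref{growth}. By Lemma \ref{mild}-ii), $n(u^n-v^n)\to0$ in $\mathbb L^1$. Since $nr\wedge\mathsf h(r)\to\mathsf h(r)$ locally uniformly, \eqref{consist} follows. Step 1 yields a process with characteristics $(\mathsf f(u),\mathsf h(u))$ and $u\in\mathbb L^q$.

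\emph{Step 3.} Apply Step 2 to each pair $(\mathsf f_n,\mathsf h_n)$, and Step 1 to the resulting sequence.
\end{proof}

\section{Theoretical study of the boundary $0$}\label{theory}
\subsection{Weak selection}
In this subsection $\alpha\in(0,1)$, $\alpha\ge\alpha_c$, and $X$ is any process started from $\mu$ whose characteristics satisfy, for some $\sigma\ge0$ and $K,c_0,r_0>0$,
\begin{equation}\label{W}
g\le\sigma u^\alpha+Ku,\qquad h\ge c_0u^p\ \text{ on }\{u\le r_0\}.
\end{equation}

\begin{theorem}\label{exit}
There is $\sigma_0=\sigma_0(d,\beta,\gamma,c_0)>0$ such that the following holds if $\alpha>\alpha_c$, or if $\alpha=\alpha_c$ and $\sigma<\sigma_0$.
\begin{itemize}
\item[i)] If $\mu=0$, then $X\equiv0$.
\item[ii)] If $\mu$ has compact support, then $\bigcup_{t\le T}\operatorname{supp}X_t$ is a.s.\ bounded for all $T$. For each $t>0$, $\PP(X_t\ne0)$ tends to $0$, uniformly in $X$, when $|\mu|\to0$ and $\mu$ is carried by a fixed ball.
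\item[iii)] If $\alpha>\alpha_c$ and $\mu$ is finite, then $\bigcup_{t_*\le t\le T}\operatorname{supp}X_t$ is a.s.\ bounded for all $0<t_*\le T$, and $\PP(X_t\ne0)\le C_t|\mu|$ for $t>0$.
\end{itemize}
\end{theorem}

The proof has three stages. We first obtain an inequality at one place and one scale (Lemma \ref{onescale}). We then integrate it over places and scales (Lemma \ref{lyap}). Finally we show that a region with little mass at one scale is likely to have little mass at all finer scales.

Set $b:=\kappa+d/2+3$. Let $\zeta$ be a smooth, compactly supported, radially nonincreasing function equal to $1$ on $B(0,2b)$. Let $G$ be a convex $C^2$ function with $G(0)=0$, $0\le G'\le2$ and $G''\le1$. For $y\in\mathcal M$ put
\[
z(y):=\la y,\phi\ra,\qquad V(y):=b\int_0^{t_\circ}\la G(P_sy),\zeta\ra\dd s .
\]
The term $V$ accounts for the mass carried by high peaks. The noise may be weak there, but the heat flow flattens such peaks quickly.

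Let $y^{\tau,x}=A\tau^{-\kappa}u_t(x+\sqrt\tau\,\cdot)$ be the rescaled image of $X_t$. Write $z_\tau(x)$ and $V_\tau(x)$ for the values of $z$ and $V$ at $y^{\tau,x}$, the time $t$ being implicit, and set
\[
F_\tau(x):=1-\exp\big(-z_\tau(x)-V_\tau(x)\big).
\]
We have $P_s\zeta\le C\phi^2$ for $s\le1$, and $s^{-d\beta/2}$ is integrable at $0$. We can therefore fix $t_\circ$ so small, independently of $G$ and $A$, that
\begin{equation}\label{V}
V\le z,\qquad0\le V'\le\phi,\qquad\G V\le\tfrac12\phi^{1+\beta},\qquad\tau\partial_\tau V_\tau\ge-z_\tau .
\end{equation}
For the third bound, note that $\G V\le C\int_0^{t_\circ}k_s^{1+\beta}*\zeta\,\dd s$. For the last one, write
\[
V_\tau(x)=b\,\tau^{-1-d/2}\int_0^{t_\circ\tau}\!\!\int G\big(A\tau^{-\kappa}P_sX_t(w)\big)\,\zeta\Big(\frac{w-x}{\sqrt\tau}\Big)\dd w\,\dd s .
\]
The range of integration and the cutoff increase with $\tau$. The two powers of $\tau$ contribute at least $-C\int_0^{t_\circ}\la P_sy^{\tau,x},\zeta\ra\dd s$ to $\tau\partial_\tau V_\tau$.

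\begin{lemma}\label{onescale}
Let $\epsilon\in(0,1/2]$. One can choose $G$, $A\ge1$, $\sigma_0$ and $\delta_0\le1/16$ so that, under the assumptions of Theorem \ref{exit}, for all $x$ and $\tau\le\delta_0$ the process $F_\tau(x)$ has drift at most
\[
\partial_\tau F_\tau(x)+\frac\epsilon\tau\Big(F_\tau(x)+2\la(1\wedge y^{\tau,x})^\alpha,\phi\ra\Big).
\]
Only $\delta_0$ depends on $\sigma$, $K$ and $r_0$.
\end{lemma}
\begin{proof}
Write $y=y^{\tau,x}$ and $Z=z+V$, and let $(\tilde g,\tilde h)$ be the rescaled characteristics. Adding $\lambda\delta_w$ to $y$ increases $Z$ by at least $\lambda\phi(w)$, and $r\mapsto e^{-r}-1+r$ is increasing on $\R_+$. Hence
\[
\G(1-e^{-Z})\le e^{-Z}(\G V-\phi^{1+\beta})\le-\tfrac12e^{-Z}\phi^{1+\beta}.
\]
For $\beta=1$ the same bound follows from the chain rule. Next,
\[
\la y,\tfrac12\Delta V'\ra=b\int_0^{t_\circ}\partial_s\la G(P_sy),\zeta\ra\dd s=b\la G(P_{t_\circ}y)-G(y),\zeta\ra .
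\]
To justify this use of \eqref{ito}, start the integral defining $V$ at $s_1>0$ and let $s_1\to0$. The limit is legitimate because $P_{s_1}y\to y$ in $L^1_{\rm loc}$ for a.e.\ time, and the resulting upper bound for the drift is at most $C(1+z)$.

Direct differentiation gives $\tau\partial_\tau z_\tau\ge\la y,(\frac{|w|-1}2-\kappa-\frac d2)\phi\ra$. By \eqref{ito} and \eqref{V}, the drift of $F_\tau$, minus $\partial_\tau F_\tau$, is thus at most $\tau^{-1}e^{-Z}$ times
\[
\big\la y,(b-1-|w|/2)\phi\big\ra+2\la\tilde g^+,\phi\ra-\tfrac12\la\tilde h,\phi^{1+\beta}\ra+b\la G(P_{t_\circ}y)-G(y),\zeta\ra .
\]
Assume for the moment that
\begin{equation}\label{small}
2A\sigma\delta_0^{\kappa(\alpha-\alpha_c)}\le\epsilon,\qquad4K\delta_0\le1 .
\end{equation}
Then $2\tilde g^+\le\epsilon(1\wedge y)^\alpha+y$ by \eqref{scaling}. Since $(b-|w|/2)\phi\le b\zeta$, the previous expression is at most
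\begin{equation}\label{three}
\epsilon\la(1\wedge y)^\alpha,\phi\ra+b\la G(P_{t_\circ}y),\zeta\ra+\int\Big(b\zeta\,(y-G(y))-\tfrac12\tilde h\phi^{1+\beta}\Big)\dd w .
\end{equation}

Take $G$ null on $[0,Y]$ and such that $G(r)\ge r$ for $r$ larger than some $Y'$. On the support of $\zeta$ we have $P_{t_\circ}y\le Cz$. So the second term in \eqref{three} is at most $Cz\one_{\{Cz\ge Y\}}$. For $Y$ large, its product with $e^{-Z}$ is at most $\epsilon F_\tau$.

The last integrand in \eqref{three} is nonpositive unless $\zeta>0$ and $y\le Y'$. There $\phi$ is bounded below, and $\tilde h\ge c_0A^\nu y^p$ provided that $\delta_0^\kappa Y'\le r_0$. Since $\alpha<1$, there is $y_0\in(0,1)$ such that $b\zeta y\le\epsilon y^\alpha\phi$ for $y\le y_0$. For $y_0\le y\le Y'$ the integrand is negative if $A$ is large. Hence the last term is at most $\epsilon\la(1\wedge y)^\alpha,\phi\ra$.

It remains to set $\sigma_0=\epsilon/(2A)$ and to take $\delta_0$ small enough for \eqref{small} and for $\delta_0^\kappa Y'\le r_0$.
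\end{proof}

Fix $\eta\in(0,\kappa\alpha)$. When $\alpha>\alpha_c$ we have $\kappa\alpha>\kappa-1$, and we then take $\eta>\kappa-1$. For $\delta\le\delta_0$, a \emph{$\delta$-weight} is a positive integrable function $\chi$ with $\chi(x)\le e^{|x-x'|/(2\sqrt\delta)}\chi(x')$ for all $x,x'$. Set
\[
J(\tau):=\int\chi F_\tau\,\dd x,\qquad H^{\chi,\delta}:=\int_0^\delta\tau^\eta J(\tau)\dd\tau,\qquad D:=\int_0^\delta\tau^{\eta-1}J(\tau)\dd\tau .
\]
These processes are bounded and c\`adl\`ag.

\begin{lemma}\label{lyap}
Let $S:=(Au)^{1/\kappa}\wedge\delta$. Then $D\ge c\la S^\eta,\chi\ra$. If $\epsilon$ is small enough in Lemma \ref{onescale}, then $H=H^{\chi,\delta}$ has drift at most
\begin{equation}\label{drift1}
\delta^\eta J(\delta)-\tfrac\eta2D .
\end{equation}
For some $\theta\in(0,1/2]$, this quantity is at most
\begin{equation}\label{drift2}
-\frac\eta{4\delta}H+C\int\chi\,z_{\theta\delta}\one_{\{z_{\theta\delta}>1\}}\dd x .
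\end{equation}
The constants $c,C,\epsilon,\theta$ depend only on $d,\kappa,\alpha,\eta$.
\end{lemma}
\begin{proof}
For $\tau\le\delta$, the convolution of $\chi$ with $\tau^{-d/2}\phi(\cdot/\sqrt\tau)$ lies between $c\chi$ and $C\chi$. Jensen's inequality gives $F_\tau(x)\ge c\la1\wedge y^{\tau,x},\phi\ra$. Thus $J(\tau)\ge c\la\one_{\{S\ge\tau\}},\chi\ra$, which proves the first claim. Since $\eta<\kappa\alpha$,
\[
\int_0^\delta\tau^{\eta-1}(1\wedge Au\tau^{-\kappa})^\alpha\dd\tau\le\Big(\frac1\eta+\frac1{\kappa\alpha-\eta}\Big)S^\eta .
\]
The local supermartingales in Lemma \ref{onescale} are true ones, because $F$ is bounded and the drift bound is integrable. Integrate them against $\tau^\eta\chi(x)\dd\tau\dd x$ over $\tau\in[\tau_0,\delta]$, integrate by parts in $\tau$, and let $\tau_0\to0$. The boundary term at $\tau_0$ is nonpositive. The drift of $H$ is therefore at most $\delta^\eta J(\delta)-\eta D+C\epsilon D$, which gives \eqref{drift1}.

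For $\tau\le\delta$, the integral $\int\chi z_\tau$ is comparable to $A\tau^{-\kappa}\la X_t,\chi\ra$. Hence $J(\delta)\le2\int\chi z_\delta\le C\theta^\kappa\int\chi z_{\theta\delta}$. For $\tau\in[\theta\delta,2\theta\delta]$ we have $z_\tau\ge cz_{\theta\delta}$, so that $D\ge c(\theta\delta)^\eta\int\chi(1\wedge z_{\theta\delta})$. It follows that
\[
\delta^\eta J(\delta)\le C\theta^{\kappa-\eta}D+C\int\chi\,z_{\theta\delta}\one_{\{z_{\theta\delta}>1\}}\dd x .
\]
Choose $\theta$ with $C\theta^{\kappa-\eta}\le\eta/4$, and use $D\ge H/\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exit}}]
\emph{Step 1.} Take $\chi=\phi$ and $\delta=\delta_0$. Since $\eta/\kappa<\alpha$, we have $g\le C(S^\eta+u)$. So $\la X_t,\phi\ra$ has drift at most $C(\la X_t,\phi\ra+D)$. By \eqref{drift1}, for a large constant $C'$ the process $U:=\la X,\phi\ra+C'H^{\phi,\delta_0}$ has drift at most $CU$. Thus $e^{-Ct}U_t$ is a nonnegative supermartingale, and
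\begin{equation}\label{first}
\sup_{t\le T}\E\la X_t,\phi\ra\le C_TU_0,\qquad\PP\big(\sup_{t\le T}\la X_t,\phi\ra\ge m\big)\le C_TU_0/m .
\end{equation}
This proves i).

\emph{Step 2.} Suppose either that $t_*>0$, or that $t_*=0$ and $\mu(B(0,3))=0$. We claim that
\begin{equation}\label{hit}
\PP\big(X_t(B(0,1))>0\text{ for some }t\in[t_*,T]\big)\le C_{t_*,T}\,U_0 .
\end{equation}
For $n\ge1$ set
\[
\delta_n=\theta^n\delta_0,\quad R_n=1+\tfrac1n,\quad t_n=\tfrac n{n+1}t_*,\quad Q_n=[t_n,T]\times B(0,R_n).
\]
Let $E_n$ be the event that $z_{\delta_n}>1$ at some point of $Q_n$. Outside $E_n$ we have $X_t(B(0,1))\le C\delta_n^\kappa$ on $[t_*,T]$. So the event in \eqref{hit} is contained in $\bigcup_nE_n$. By \eqref{first}, $\PP(E_1)\le CU_0$.

To estimate $\PP(E_{n+1}\setminus E_n)$, take $\delta=\delta_{n-1}$ and
\[
\chi(x)=\exp\Big(-\frac{(|x|-R_{n+1})^+}{2\sqrt\delta}\Big),\qquad\omega(t)=\exp\Big(-\frac{\eta\,(t_{n+1}-t)^+}{4\delta}\Big).
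\]
For $t\le T$ and $(t,x)\notin Q_n$ we have $\omega(t)\chi(x)\le\epsilon_n\phi(x)$, where $\epsilon_n:=C\exp(-cn^{-2}\delta_n^{-1/2})$. By \eqref{drift2}, until $E_n$ occurs the process $\omega H^{\chi,\delta}$ has drift at most $C\epsilon_n\delta_n^{-\kappa}\la X_t,\phi\ra$.

Its initial value is at most $C\epsilon_nU_0$. If $t_*>0$, this follows from the bound on $\omega\chi$. If $t_*=0$, use that bound for $|x|\ge2$. For $|x|<2$ and $\tau\le\delta$, the initial value of $z_\tau(x)$ is at most $Ce^{-c/\sqrt\delta}\la\mu,\phi\ra$, because $\mu(B(0,3))=0$.

If $z_{\delta_{n+1}}(x)>1$, then $z_\tau(x')\ge c$ for $|x'-x|\le\sqrt{\delta_{n+1}}$ and $\tau\in[\delta_{n+1},2\delta_{n+1}]$. So on $E_{n+1}$ the process $\omega H^{\chi,\delta}$ reaches the level $c\delta_n^{1+\eta+d/2}$. Optional stopping and \eqref{first} give
\[
\PP(E_{n+1}\setminus E_n)\le C\epsilon_n\delta_n^{-\kappa-1-\eta-d/2}\,U_0 .
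\]
This is summable, and \eqref{hit} follows.

\emph{Step 3.} Cover $\R^d$ by the unit balls centered on $d^{-1/2}\mathbb Z^d$, and apply \eqref{hit} to each of them. The corresponding values of $U_0$ add up to at most $C\|\mu\|$, where
\[
\|\mu\|:=|\mu|+\int_0^{\delta_0}\tau^\eta\int(1\wedge z_\tau(x))\,\dd x\,\dd\tau
\]
is evaluated at time $0$. The inner integral is at most $C\tau^{-\kappa}|\mu|$, so $\|\mu\|\le C|\mu|$ when $\eta>\kappa-1$. If $\mu$ is carried by $B(0,R)$, the inner integral is also at most $C_R+C|\mu|$. Then $\|\mu\|$ is finite for any $\eta$, and it tends to $0$ with $|\mu|$. The Borel--Cantelli lemma and a union bound give ii) and iii).
\end{proof}

\subsection{Strong selection}
We now assume that $\alpha_c>0$, that is $\kappa>1$. Let $X$ be any process started from $\mu$ such that, for some $\sigma,r_0>0$,
\begin{equation}\label{S}
h\le u^p,\qquad g\ge0,\qquad g\ge\sigma u^{\alpha_c}\ \text{ on }\{u\le r_0\}.
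\end{equation}
The first theorem gives a lower bound which is uniform in an additional mutation rate $\lambda$. The second shows that the boundary is inaccessible.

\begin{theorem}\label{leave}
There are $\sigma_1,\theta>0$, depending only on $(d,\beta,\gamma)$, with the following property. If $\sigma\ge\sigma_1$ and $g\ge\lambda$ for some constant $\lambda>0$, then for a.e.\ $(t,x)$ and all $s>0$,
\[
\PP\big(u_t(x)<s^\kappa\big)\le C\Big(\frac s{t\wedge1}\Big)^\theta,
\]
where $C$ depends only on $(d,\beta,\gamma,r_0)$. Moreover $\sigma_1$ can be chosen to tend to $0$ when $\alpha_c\downarrow0$ and $(\beta,\gamma)$ remains in a compact subset of the parameter range.
\end{theorem}

\begin{theorem}\label{invade}
There is $\sigma_2=\sigma_2(d,\beta,\gamma)$ such that, if $\sigma\ge\sigma_2$ and $\mu\ne0$, then almost surely $X_t\ne0$ for all $t$, and the measure $X_t(\dd x)\dd t$ has support $\R_+\times\R^d$.
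\end{theorem}

Both proofs follow the solution along a backward heat kernel. Given a target $(t,x)$, set for $0\le r<t$
\[
M_r:=P_{t-r}X_r(x)=I_r+N_r,\qquad I_r:=P_t\mu(x)+\int_0^rP_{t-s}g_s(x)\dd s .
\]
The process $I$ is continuous and nondecreasing, and $N$ is a local martingale as in \eqref{weak}. By Lemma \ref{mild}-iii), for a.e.\ target, a lower bound on $M$ near time $t$ is also a lower bound on $u_t(x)$.

\begin{lemma}\label{noise}
Assume only that $h\le u^p$ and $g\ge0$.
\begin{itemize}
\item[i)] For all $m>0$,
\[
\PP\big(\exists\,r\le r'<t:\ I_r\vee M_r\ge m,\ M_{r'}\le m/2\big)\le C_0\,(t^\kappa/m)^\nu .
\]
\item[ii)] For each $\xi\in(0,1]$ there is $\varpi\in(0,1/2)$ such that, for all $r<t$,
\[
\PP(I_r\ge\xi t^\kappa,\ M_r\le\varpi t^\kappa)\le1-\varpi .
\]
\end{itemize}
The constants $C_0$ and $\varpi(\xi)$ depend only on $(d,\beta,\gamma)$, and are locally uniform in $(\beta,\gamma)$.
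\end{lemma}
\begin{proof}
By \eqref{scaling} we may take $t=1$. The measure $\Pi(\dd r,\dd w):=k_{1-r}(x-w)^{1+\beta}\dd r\dd w$ on $(0,1)\times\R^d$ is finite. Since $k_r^{1+\beta}=c\,r^{-d\beta/2}k_{r/(1+\beta)}$, the semigroup property gives
\begin{equation}\label{conv}
\int_{r>r'}k_{r-r'}(w-w')^{1+\beta}\,\Pi(\dd r,\dd w)\le Ck_{1-r'}(x-w')^{1+\beta}.
\end{equation}
Let $m\ge1\vee I_0$, and let $T<1$ be a stopping time with $I_T\le m$. By \eqref{conv} and Minkowski's inequality, the norm of $\bar u^0_r\one_{\{r\le T\}}$ in $L^{1+\beta}(\Pi)$ is at most $CI_T$. Hence $\int_{r\le T}(\bar u^0)^p\dd\Pi\le Cm^p$. The clock of $N$ is $\Theta_T=\int_{r\le T}h\,\dd\Pi$. By Lemma \ref{mild}-i) with $q=p$, Jensen's inequality and \eqref{conv},
\[
\E\int_{r\le T}|u-\bar u^0|^p\dd\Pi\le C\,\E[\Theta_T]^\gamma .
\]
Since $h\le u^p$, we get $\E[\Theta_T]\le C(m^p+\E[\Theta_T]^\gamma)$. By localization we may assume that $\E[\Theta_T]$ is finite. As $\gamma<1$, we conclude that
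\begin{equation}\label{clock}
\E[\Theta_T]\le Cm^p .
\end{equation}

If $2^jm\le I_r<2^{j+1}m$ and $M_r\le I_r/2$, then $|N|$ reaches $2^{j-1}m$ before $I$ reaches $2^{j+1}m$. By \eqref{weak} and \eqref{clock}, this has probability at most $C(2^jm)^{-\nu}$. Summing over $j\ge0$,
\[
\PP(\exists\,r<1:\ I_r\ge m,\ M_r\le I_r/2)\le Cm^{-\nu}.
\]
This extends to all $m>0$: it is trivial for $m<1$, and for $m<I_0$ the event is the same as for $m=I_0$. Apply the bound once from time $0$, and once from the first time at which $M\ge m$. This gives i).

For ii), fix $m_0\ge1$ with $C_0m_0^{-\nu}\le1/2$. Suppose that the inequality fails for some $\varpi<1/2$. Then $\PP(M_r>\varpi)<\varpi$ and $\PP(I_r\ge\xi)>1/2$. Applying i) from a stopping time $T\le r$ gives $\PP(M_T\ge m_0)\le2\varpi<1$. In particular $I_0<m_0$.

Let $m\ge m_0$ and $T=r\wedge\inf\{s:I_s\ge m\}$. By i), $\PP(M_T>\varpi)\le\varpi+C_0m^{-\nu}$. By \eqref{weak} and \eqref{clock}, $\E[N_T]=0$ and $\|M_T\|_{L^q}\le Cm$ for $q=1+\beta/2$. Therefore
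\[
\xi/2\le\E[I_T]=\E[M_T]\le\varpi+m_0(\varpi+C_0m^{-\nu})+Cm(2\varpi)^{1-1/q}.
\]
This is false if we choose first $m$ large and then $\varpi$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{leave}}]
Fix $\xi\in(0,1]$ and the corresponding $\varpi$. Let $W(y):=1\wedge(m_1/y)^\nu$, where $m_1\ge2$ and $m_1^\nu\ge4C_0$. Choose $\varrho\ge2$ and $s_0\le1$ such that
\[
(2\varrho^{-\kappa})^\nu\le\tfrac14,\qquad W(\varpi\varrho^\kappa)\le\tfrac\varpi4,\qquad8s_0^\kappa\le r_0,\qquad C_0(4s_0^\kappa/r_0)^\nu\le\tfrac\varpi4 .
\]
Set $s_j=\varrho^{-j}s_0$. For a target $(t,x)$ with $t\ge s_j$, put
\[
Y_j:=s_j^{-\kappa}M_{t-s_j},\qquad w_j(t,x):=\E[W(Y_j)] .
\]
Lemma \ref{noise}-i), applied from time $t-s_j$, shows that for a.e.\ target
\begin{equation}\label{uw}
\PP(u_t(x)<s_j^\kappa)\le w_j(t,x).
\end{equation}

Let $\Omega_j$ be the event that, on $[t-s_j,t-s_{j+1}]$, either $I$ increases by at least $\xi s_j^\kappa$ or $M$ takes a value at least $r_0/4$. Condition on the past at time $t-s_j$. If $Y_j\ge m_1$, Lemma \ref{noise}-i) bounds the mean of $W(Y_{j+1})$ by
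\[
C_0Y_j^{-\nu}+W(\varrho^\kappa Y_j/2)\le W(Y_j)/2 .
\]
If $Y_j<m_1$, then $W(Y_j)=1$, and the two parts of that lemma bound the probability of $\Omega_j\cap\{Y_{j+1}\le\varpi\varrho^\kappa\}$ by $1-3\varpi/4$. In both cases the mean of $W(Y_{j+1})\one_{\Omega_j}$ is at most $\omega W(Y_j)$, where $\omega:=1-\varpi/2$. Hence
\begin{equation}\label{rec}
w_{j+1}(t,x)\le\omega\,w_j(t,x)+\PP(\Omega_j^c).
\end{equation}

Choose $\theta>0$, and then an integer $n$, such that
\[
\omega':=\omega\varrho^\theta+2(2\varrho^{1-n})^\theta<1,\qquad\text{and set}\quad\sigma_1:=8\xi\varrho^{n(\kappa-1)} .
\]
Consider the measure $k_{t-r}(x-x')\dd r\dd x'$ on $[t-s_j,t-s_{j+1}]\times\R^d$, whose mass is at least $s_j/2$. Suppose that $\{u\ge s_{j+n}^\kappa\}$ carries at least half of this mass. If $\{u>r_0\}$ carries a quarter of it, then $M$ reaches $r_0/4$. Otherwise \eqref{S} shows that $I$ increases by at least $\frac18s_j\sigma s_{j+n}^{\kappa-1}\ge\xi s_j^\kappa$. So $\Omega_j$ holds in both cases. By Markov's inequality and \eqref{uw}, for $t\ge2s_j$,
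\begin{equation}\label{bad}
\PP(\Omega_j^c)\le2\sup\{w_{j+n}(r,x'):\ t/2\le r\le t,\ x'\in\R^d\}.
\end{equation}

Write $\hat t=t\wedge2s_0$, and let $Q$ be the supremum of $(\hat t/s_j)^\theta w_j(t,x)$ over $j\ge0$, $t\ge s_j$ and $x$. Since $g\ge\lambda$ and $\kappa>1$, the event $\Omega_j$ is certain for $j$ larger than some $j_\lambda$. Together with \eqref{rec} and $\omega\le\varrho^{-\theta}$, this shows that $Q<\infty$.

The terms with $\hat t\le2\varrho s_j$ are at most $(2\varrho)^\theta$. For the others we have $j\ge1$ and $t>2s_{j-1}$, so \eqref{rec} and \eqref{bad} bound them by $\omega'Q$. Hence $Q\le(2\varrho)^\theta$, and \eqref{uw} gives the estimate.

Finally, for fixed $\xi$, the numbers $\varrho$ and $n$ can be kept fixed on compact sets of parameters. Then $\sigma_1\to8\xi$ as $\kappa\downarrow1$, and $\xi$ is arbitrary.
\end{proof}

Given $m>0$, we say that a measure $\mu$ \emph{occupies} $(x,s)$ if $P_s\mu(x)>ms^\kappa$.

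\begin{lemma}\label{step}
There are $\varrho\ge10$ and $R$ such that, for every $\epsilon>0$, one can find $m$, $\sigma_2$ and $s_*>0$ with the following property, only $s_*$ depending on $r_0$. Let $\sigma\ge\sigma_2$ and $s\le s_*$, and assume that $\mu$ occupies $(x,s)$. Let $|x'-x|\le\sqrt s$ and $s'\in[s/\varrho,\varrho s]$. Then there is a stopping time $T\le4s$ such that
\begin{itemize}
\item[a)] $X_r\ne0$ for all $r\le T$;
\item[b)] $X_T$ occupies $(x,\varrho s)$, or occupies $(x'',s/\varrho)$ for some $x''\in B(x,R\sqrt s)$;
\item[c)] with probability at least $1-\epsilon$, $T=4s$ and $X_T$ occupies $(x',s')$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $s_*=(r_0/\sigma_2)^{1/\kappa}$. By \eqref{scaling} we may assume that $s=1$, $x=0$ and $r_0\ge\sigma_2$. For the target $(5,0)$ we have $M_0\ge5^{-d/2}m$. Let $T=4\wedge\inf\{r:M_r\le M_0/2\}$. As $M$ has no negative jumps, $M\ge M_0/2$ on $[0,T]$. This gives a), as well as $\la X_T,e^{-|\cdot|^2/10}\ra\ge cm$.

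For any $\varrho\ge10$ and $\epsilon'>0$, there is $R$ such that for all $w$
\[
e^{-|w|^2/10}\le C\int_{B(0,R)}e^{-|x''|^2/20}k_{1/\varrho}(w-x'')\dd x''+\epsilon'k_\varrho(w),
\]
with $C$ depending only on $d$. Indeed the first term suffices for $|w|\le R-1$, and the second for $|w|>R-1$. If b) failed, we would get $cm\le Cm\varrho^{-\kappa}+\epsilon'm\varrho^\kappa$. This is impossible for $\varrho$ large and $\epsilon'$ small.

By Lemma \ref{noise}-i), $\PP(T<4)\le Cm^{-\nu}$. On the cylinder $[2,3]\times B(0,1)$ we have $P_r\mu(w)\ge cP_1\mu(0)\ge cm$. For $m$ large, the same lemma gives $\PP(u_r(w)<1)\le Cm^{-\nu}$ a.e.\ there. So, with probability at least $1-Cm^{-\nu}$, we have $u\ge1$ on half of the cylinder. On this event one of $u$ and $g$ is at least $\sigma_2$ on a quarter of the cylinder. The processes $I',M'$ attached to the target $(4+s',x')$ then satisfy $I'_r\vee M'_r\ge c_\varrho\sigma_2$ for some $r\le3$.

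Take $\sigma_2=2m\varrho^\kappa/c_\varrho$. By Lemma \ref{noise}-i), $P_{s'}X_4(x')=M'_4>m\varrho^\kappa$ outside a further event of probability $Cm^{-\nu}$. Choosing $m$ large gives c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{invade}}]
Take $\epsilon=1/(8(R+\varrho))$. Since $\mu\ne0$, for every small $s_0$ it occupies some $(x_0,s_0)$ with $x_0$ in a fixed ball. We apply Lemma \ref{step} repeatedly. At each step we request a pair $(x',s')$, and we call the step a success if the event in c) occurs. After a failure we continue from an occupied pair, chosen measurably.

First, always request $(x,\varrho s\wedge s_0)$. After a failure, continue from a pair at scale $s/\varrho$. One exists by b), since $P_{\varrho s}X_T(x)$ is an average of values of $P_{s/\varrho}X_T$. The logarithm of the scale dominates a random walk with positive drift, reflected at $\log s_0$. So there are infinitely many successes at scale $s_0$, each lasting $4s_0$. The steps therefore cover $\R_+$, and a) shows that $X$ never vanishes.

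Next fix $x^*\in\R^d$ and write $s=\varrho^js_0$. If $j\ne0$, request the same point with $|j|$ decreased by one. If $j=0$, request the same scale and a move of length $\sqrt{s_0}$ towards $x^*$. After a failure, use the pair given by b). Stop when $j=0$ and $|x-x^*|\le\sqrt{s_0}$, or when $s>s_*$.

Let $U=|x-x^*|/\sqrt{s_0}+\varrho^{|j|}$. A success decreases $U$ by at least $\varrho^{|j|}/2$, and a failure increases it by at most $(R+\varrho)\varrho^{|j|}$. So each step decreases $U$ by at least $\varrho^{|j|}/4$ in conditional mean, and lasts at most $4s_0\varrho^{|j|}$. The procedure thus stops almost surely, after a time of mean at most $16s_0U_0=O(\sqrt{s_0})$. It stops with $s>s_*$ with probability at most $s_0U_0/s_*=O(\sqrt{s_0})$.

Fix $t,\rho>0$. With probability tending to $1$ as $s_0\to0$, we have $P_{s_0}X_r(x)>ms_0^\kappa$ for some $r\le t$ and $|x-x^*|\le\sqrt{s_0}$. If $X$ does not charge $B(x^*,\rho)$ up to time $t$, the left-hand side is at most $e^{-c/s_0}\sup_{r\le t}\la X_r,\phi\ra$ for small $s_0$. Hence $X$ almost surely charges this ball by time $t$. By right-continuity it does so during an interval of times. Restarting at rational times concludes the proof.
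\end{proof}

\subsection{Accessibility at the critical exponent}
Theorem \ref{leave} forces $\sigma_0$ to tend to $0$ with $\alpha_c$. We now show that some solution reaches the boundary under a condition on $\sigma$ which does not degenerate.

\begin{theorem}\label{access}
Assume that $a(r)=r^\gamma$, $p\ge1$ and $\alpha_c>0$. There is $\sigma_*>0$ with the following property. If $f(r)\le\sigma_*r^{\alpha_c}+Kr$ with $K>0$, then from every compactly supported $\mu$ there is a solution to \eqref{spde} such that
\[
\int_0^\infty e^{-Kt}\,\PP(X_t\ne0)\,\dd t\le\varepsilon(\mu),
\]
where $\varepsilon(\mu)\to0$ when $|\mu|\to0$ and $\mu$ is carried by a fixed ball. The constant $\sigma_*$ is bounded away from $0$ when $(\beta,\gamma)$ remains in a compact subset of the parameter range, even if $\alpha_c\downarrow0$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{exist} with $\mathsf f_n(r)=f(r)\wedge nr$ and $\mathsf h_n(r)=r^p+r/n$. The set of nonzero measures is open. By Fatou's lemma it is enough to prove the bound for $X=X^n$, uniformly in $n$. Since $g\le nu$, the process $e^{-nt}|X_t|$ is a finite supermartingale.

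\emph{Step 1: the functional.} We reset the notation. Let $b=\kappa+d/2$, and
\[
\ell=\tau+|v|^2,\qquad\psi_\tau(v)=A\ell^{-b},\qquad\dot\psi_\tau:=-\partial_\tau\psi_\tau=b\psi_\tau/\ell .
\]
One has $\Delta\psi_\tau\le4(b+1)\dot\psi_\tau$. Put $z_\tau=X_t*\psi_\tau$, which decreases in $\tau$, and
\[
J(\tau)=\int(1-e^{-z_\tau})\dd x,\qquad D(\tau)=-J'(\tau)=\int e^{-z_\tau}\,X_t*\dot\psi_\tau\,\dd x,
\]
\[
H=\int_0^\infty\tau^{-1/2}J(\tau)\dd\tau=2\int_0^\infty\tau^{1/2}D(\tau)\dd\tau,\qquad\mathcal D=\int_0^\infty\tau^{-1/2}D(\tau)\dd\tau .
\]
If $\mu$ is carried by $B(0,R)$, then initially $J(\tau)\le(C|\mu|\tau^{-\kappa})\wedge(C_R+C|\mu|)$. So $H_0$ is finite and tends to $0$ with $|\mu|$.

We may use $\psi_\tau$ as a test function for upper bounds on the drift. Indeed, after truncation, the linear terms are dominated by a multiple of $|X_t|$, and Fatou's lemma applies to the noise term. Thus $J(\tau)$ has drift at most
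\[
-D(\tau)+\iint e^{-z_\tau(x)}\,\Xi\,\dd v\,\dd x,\qquad\Xi:=u\,(\tfrac12\Delta\psi_\tau+\dot\psi_\tau)+g\psi_\tau-h\psi_\tau^{1+\beta},
\]
where $u,g,h$ are evaluated at $x+v$. With $y=Au\ell^{-\kappa}$ and $A\ge1$,
\[
\Xi\le Ku\psi_\tau+\ell^{-1-d/2}\big(b(2b+3)y+\sigma_*Ay^{\alpha_c}-A^\nu y^p\big).
\]
Let $\epsilon\le1$. Since $p\ge1$, we can choose $A$ such that $(b(2b+3)+1)y-A^\nu y^p\le\epsilon/2$ for all $y\ge0$. Set $\sigma_*=\epsilon/(2A)$. As $y^{\alpha_c}\le1+y$,
\begin{equation}\label{xi}
\Xi\le Ku\psi_\tau+\epsilon\,\ell^{-1-d/2}\one_{\{u>0\}} .
\end{equation}

We also have the cruder bound $\Xi\le C_nu\psi_\tau$. For $p=1$ it follows from $g\le nu$ and the choice of $A$. For $p>1$ we have $b\beta=1+\kappa(p-1)>1$, so that $u\psi_\tau^{1+\beta}/n$ dominates $Cu\psi_\tau/\ell$ for small $\ell$. Since $ze^{-z}\le1-e^{-z}$, this bound gives
\[
\E J_t(\tau)+\E\int_0^tD_s(\tau)\dd s\le e^{C_nt}J_0(\tau).
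\]
Hence $H_t$ and $\int_0^t\mathcal D_s\dd s$ are integrable.

\emph{Step 2: absorbing the remainder.} At a.e.\ point where $u>0$ we have $z_\tau\to\infty$ as $\tau\to0$. Therefore $\int_{\{u>0\}}e^{-z_\ell}\le\int_0^\ell D$. An integration by parts gives
\[
\int|\nabla e^{-z_\ell/2}|^2=\frac14\int e^{-z_\ell}\Delta z_\ell\le(b+1)D(\ell).
\]
Use $z_\tau\ge z_\ell$, and compare $e^{-z_\ell/2}$ in $L^2$ with its translate by $v$. As $|v|^2\le\ell$, we get
\[
\int e^{-z_\tau(x)}\one_{\{u(x+v)>0\}}\dd x\le2\int_0^\ell D+2(b+1)\,\ell D(\ell).
\]
Polar coordinates in $\R^{d+1}$ show that the image of $\tau^{-1/2}\dd\tau\dd v$ under $(\tau,v)\mapsto\ell$ is $c_d\ell^{(d-1)/2}\dd\ell$. So the contribution of the last term in \eqref{xi} to the drift of $H$ is at most
\[
\epsilon c_d\int_0^\infty\ell^{-3/2}\Big(2\int_0^\ell D+2(b+1)\,\ell D(\ell)\Big)\dd\ell=2\epsilon c_d(b+3)\,\mathcal D .
\]
Take $\epsilon=1\wedge(4c_d(b+3))^{-1}$. Then $\sigma_*$ has the announced uniformity, and $H_t+\int_0^t(\mathcal D_s/2-KH_s)\dd s$ is a supermartingale. Its mean is right-continuous by Fatou's lemma, so it has a c\`adl\`ag modification.

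\emph{Step 3: extinction.} Suppose that $X_t\ne0$, and let $\tau_1$ be such that $\sup_xz_{\tau_1}(x)=1$. Then $z_{\tau_1}\ge c$ on a ball of radius $\sqrt{\tau_1}$. Hence $H\ge2\tau_1^{1/2}J(\tau_1)\ge c\tau_1^{(d+1)/2}$. For $\tau\ge\tau_1$ we have $z_\tau\le1$, so $D(\tau)$ is comparable to $|X_t|\tau^{-\kappa-1}$. Splitting $\int\tau^{1/2}D$ at $\tau_1$ then gives $H\le C\tau_1\mathcal D$. Consequently
\[
\mathcal D\ge cH^{1-\vartheta},\qquad\vartheta:=2/(d+1)\le1 .
\]
By concavity and It\^o's formula, for $\epsilon'>0$ the nonnegative process $e^{-Kt}(H_t+\epsilon')^\vartheta$ has drift at most $-\frac\vartheta2e^{-Kt}(H_t+\epsilon')^{\vartheta-1}\mathcal D_t$. Taking expectations and letting $\epsilon'\to0$, we obtain the claim with $\varepsilon(\mu)=CH_0^\vartheta$.
\end{proof}

\section{Classification and explicit cases}\label{explicit}
\subsection{Exit and entrance boundaries}
Let $\sigma_0$ be given by Theorem \ref{exit} with $c_0=1/2$. We enlarge $\sigma_2$ if necessary, so that $\sigma_2\ge\sigma_1$.

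\begin{theorem}\label{main}
Assume \eqref{hyp}. Equation \eqref{spde} has a solution from every $\mu\in\mathcal M$.
\begin{itemize}
\item[i)] If $\alpha>\alpha_c$, or if $\alpha=\alpha_c$ and $\sigma<\sigma_0$, then $0$ is an exit boundary. Every solution satisfies the conclusions of Theorem \ref{exit}.
\item[ii)] If $\alpha<\alpha_c$, or if $\alpha=\alpha_c$ and $\sigma>\sigma_2$, then $0$ is an entrance boundary. Almost surely, a solution from $\mu\ne0$ never vanishes and has full support in space-time. From every $\mu$, including $\mu=0$, there is a solution such that almost surely $u>0$ a.e.
\end{itemize}
\end{theorem}
\begin{proof}
Existence follows from Lemma \ref{exist}. In case i), every solution satisfies \eqref{W} with a constant slightly larger than $\sigma$, and Theorem \ref{exit} applies.

In case ii), every solution satisfies \eqref{S} with the constant $\sigma_2$ and a small $r_0$, and Theorem \ref{invade} applies. Now use Lemma \ref{exist} with $\mathsf f_n=f+1/n$ and $\mathsf h_n=a^{1+\beta}$. The estimate of Theorem \ref{leave} holds for $u^n$ uniformly in $n$. By Fatou's lemma it holds for the limit $u$, which solves \eqref{spde}. Letting $s\to0$ shows that $u>0$ a.e.
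\end{proof}

The case without selection gives the two statements conjectured in \cite[Section 1.3]{Hu}.

\begin{corollary}\label{hughes}
Let $\gamma\in(0,1)$ and $d\beta<2$, and let $X$ be any solution to $\partial_tu=\frac12\Delta u+u^\gamma\dot L$ with finite initial measure $\mu$. Almost surely, $X_t$ has compact support for all $t>0$. If $\mu$ has compact support, then $\bigcup_{t\le T}\operatorname{supp}X_t$ is a.s.\ bounded for all $T$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{exit} with $\sigma=0$ and any $\alpha\in(\alpha_c\vee0,1)$.
\end{proof}

\subsection{A stochastic heat equation with boundary $0$ regular}
\begin{theorem}\label{regular}
Assume \eqref{hyp} with $a(r)=r^\gamma$, $\gamma\ge1/(1+\beta)$ and $\alpha=\alpha_c$. If $\sigma_1<\sigma<\sigma_*$, then $0$ is a regular boundary. In this case, from every measure of small enough mass carried by a given ball, one solution is a.e.\ positive and another reaches $0$ with positive probability. When $(\beta,\gamma)$ ranges over a compact set of parameters, the interval $(\sigma_1,\sigma_*)$ is nonempty as soon as $\alpha_c>0$ is small enough.
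\end{theorem}
\begin{proof}
Since $\sigma>\sigma_1$, the construction in the proof of Theorem \ref{main} gives an a.e.\ positive solution from every $\mu$, including $0$. Since $\sigma<\sigma_*$, we have $f(r)\le\sigma_*r^{\alpha_c}+Kr$ for some $K>0$. The solution of Theorem \ref{access} reaches $0$ with positive probability when $\varepsilon(\mu)<1/K$. As $\alpha_c\downarrow0$, the constant $\sigma_1$ tends to $0$ while $\sigma_*$ is bounded below.
\end{proof}

\begin{example}
\begin{enumerate}
\item For Gaussian noise on $\R$, $\alpha_c=4\gamma-3$. If $\gamma\le3/4$, the boundary is an exit for all $\alpha$ and $\sigma$. If $\gamma$ is slightly larger than $3/4$, the equation $\partial_tu=\frac12\Delta u+\sigma u^{4\gamma-3}+u^\gamma\dot L$ has an exit, a regular and an entrance boundary on three nonempty intervals of values of $\sigma$.
\item For $a(r)=r^{1/(1+\beta)}$, the critical line $\alpha+\beta=1$ of \cite{FZ} becomes
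\[
\alpha+\frac{2\beta}{2-d\beta}=1 .
\]
In every dimension, the three types occur on this curve when $\beta$ is slightly smaller than $2/(d+2)$.
\end{enumerate}
\end{example}

The classification is complete for $\alpha\ne\alpha_c$, but not at the critical exponent. Our constants are not optimal, and we have not identified the boundary for the values of $\sigma$ outside the three intervals of Table \ref{tab}. In particular, we do not know whether a regular regime exists for every $\alpha_c\in(0,1)$, as it does in the model without space.

\end{document}
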